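\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newcommand{\EDIT}{\mathrm{EDIT}}
\newcommand{\INDEL}{\mathrm{INDEL}}
\newcommand{\LCS}{\mathrm{LCS}}
\newcommand{\GA}{\mathrm{GA}}
\newcommand{\FG}{\mathrm{FG}}

\title{Edit Distance Cannot Be Approximated\\ to Polynomial Accuracy in Almost-Linear Time\\ (unless Formula-SETH is false)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The edit distance of two strings counts the fewest insertions, deletions and substitutions that turn one into the other. For strings of length $n$, the known exact algorithms take nearly quadratic time, whereas a $(1+\epsilon)$-approximation for fixed $\epsilon>0$ was recently obtained in time $n^{1+o(1)}$. The hardness of the exact problem gives no superlinear lower bound when $\epsilon\ge n^{-1/2}$.

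We give such a bound for every polynomially small error. If, for some $0<\alpha\le1$ and $\delta>0$, the edit distance of binary strings can be approximated within a factor $1+n^{-\alpha}$ in randomized time $O(n^{1+\alpha-\delta})$, then satisfiability of Boolean formulas with $N$ variables and size $s$ can be decided in randomized time $s^{O(1)}2^{(1-\gamma)N}$ for some $\gamma>0$. No such algorithm is known, even after the refutation of the Exponential Time Hypothesis. In particular, under this assumption no approximation scheme runs in time $n^{1+o(1)}+\mathrm{poly}(1/\epsilon)$. The same results hold for the longest common subsequence.
\end{abstract}

\section{Introduction}

The edit distance of two strings is the length of the shortest sequence of single-symbol insertions, deletions and substitutions leading from one to the other. Dynamic programming computes it in time $O(n^2)$~\cite{WF74}, and only logarithmic factors have been removed from this bound~\cite{MP80}. Backurs and Indyk~\cite{BI15} gave an explanation by a reduction from the Orthogonal Vectors Problem, and hence from CNF satisfiability. They pointed out that their argument says nothing about approximation.

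Since then, approximation algorithms have improved greatly. A constant factor was achieved in strongly subquadratic time~\cite{CDGKS18} and then in near-linear time~\cite{AN20}. Mao and Rubinstein~\cite{MR26} obtained the factor $1+\epsilon$ in slightly subquadratic time. A recent preprint~\cite{Ope26a} obtains it in randomized time $n^{1+o(1)}$ for every fixed $\epsilon>0$. Hardness of approximation for edit distance has thus become a question about accuracy: how small can $\epsilon$ be before almost-linear time stops being possible?

The exact lower bound gives little information. Padding a hard instance of length $1/\epsilon$ shows that time about $1/\epsilon^2$ is needed, which is less than the input length when $\epsilon>n^{-1/2}$. This leaves room for an approximation scheme running in time $n^{1+o(1)}+O(1/\epsilon^2)$. We show that the cost of accuracy multiplies the input length: time about $n/\epsilon$ is needed.

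\begin{theorem}\label{main}
Let $0<\delta\le\alpha\le1$ be constants. Suppose that the edit distance, or the length of a longest common subsequence, of two binary strings can be approximated within a factor $1+n^{-\alpha}$ in randomized time $O(n^{1+\alpha-\delta})$. Then satisfiability of formulas with $N$ variables and size $s$ can be decided in randomized time $s^{O(1)}\,2^{(1-\delta/2)N}$.
\end{theorem}

The exponent $1+\alpha$ is larger than the padding exponent $\max(1,2\alpha)$ for every $0<\alpha<1$. To our knowledge it is the first superlinear lower bound for any $\alpha\le1/2$. At $\alpha=1$ it is the tight quadratic bound for the exact problem. As $\alpha\to0$ it tends to the exponent $1$ attained in~\cite{Ope26a} for constant error.

Our assumption is that formula satisfiability has no algorithm running in time $s^{O(1)}2^{(1-\gamma)N}$ with $\gamma>0$. We call it \emph{Formula-SETH}. Assumptions of this kind were introduced into the study of edit distance in~\cite{AHVW16}. The Strong Exponential Time Hypothesis in its usual form concerns CNF formulas of bounded width, and was refuted in 2026 in preprints by OpenAI~\cite{Ope26b} and by Anthropic (see~\cite{Gas26}). Its version for CNF formulas of unbounded width remains open~\cite{MIT26}, and that version implies Formula-SETH.

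\paragraph{Our techniques and related work}
The reductions in~\cite{BI15,ABV15,BK15,AHVW16} split the variables into two halves. Each string is a list of gadgets, one for each assignment to its half, so that every cell of the grid of gadget pairs tests one full assignment. A satisfying assignment makes one cell cheap and changes the distance by a constant. The obvious way to obtain a gap of $E$ is to repeat every gadget $E$ times. Then each assignment occupies a square of $E^2$ cells, although an alignment uses only $E$ of them.

We give each assignment only the $E$ cells that an alignment can use, by placing them on one \emph{diagonal} of the grid. Most of the variables are not stored in either string. They are the bits of the offset $j-i$ between the two positions being compared. The gadget at position $j$ of the first string encodes $j$, and the gadget at position $i$ of the second encodes $i$. The edit distance between the two gadgets carries out the subtraction and evaluates the formula on the result. A grid with $n^2$ cells then tests about $n^2/E$ assignments with gap $E$.

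Two tools are taken from earlier work. We use the alignment gadget of Bringmann and K\"unnemann~\cite{BK15} as a black box. That edit distance can evaluate formulas was shown by Abboud, Hansen, Vassilevska Williams and Williams~\cite{AHVW16}, and Section~\ref{gadgets} proves the form of their result that we need. Hiding a good alignment at an unknown offset is a familiar idea in lower bounds for sublinear algorithms~\cite{BEK03}. Our contribution is to use the offset as the witness of a satisfiability instance, and the trade-off that follows.

Earlier evidence against approximation is of a different kind. The results of~\cite{AB17,AR18,CGLRR19} show that fast \emph{deterministic} approximation of the longest common subsequence would imply new circuit lower bounds. The distributed PCP framework~\cite{ARW17,Rub18} gives hardness for finding a closest pair among many strings. Hardness of approximating dynamic time warping is studied in~\cite{Wan26}.

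\paragraph{What remains open}
Our result falls short of determining the complexity of approximation. We do not know a matching algorithm for any $0<\alpha<1$. Our route cannot give a larger exponent, because $E$ marked cells among $n^2$ can be detected with $O(n^2/E)$ random samples. The lower bound is also conditional, so it does not decide whether the exact problem has a strongly subquadratic algorithm.

\section{Preliminaries}

\paragraph{Edit distance}
All strings are binary. We write $\EDIT(x,y)$ for the edit distance, $\LCS(x,y)$ for the length of a longest common subsequence, and
$$\INDEL(x,y)=|x|+|y|-2\,\LCS(x,y).$$
Throughout, $D$ stands for one of $\EDIT$ and $\INDEL$, fixed in advance. The length of an instance is $n=\max(|x|,|y|)$.

An algorithm approximates a value $v$ within a factor $1+\epsilon$ if its output lies in $[v/(1+\epsilon),(1+\epsilon)v]$ with probability at least $2/3$. Both $\EDIT$ and $\LCS$ are at most $n$, so such an output has additive error at most $\epsilon n$. Running times refer to a word RAM with words of logarithmic length. Logarithms are to base $2$.

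\paragraph{Formulas}
A formula is a binary tree with $\wedge$ and $\vee$ at the internal nodes and literals or constants at the leaves. Its size $s$ is the number of leaves. We assume that $N\ge2$ and that each of the $N$ variables occurs, so that $N\le s$. A formula of size $s$ can be converted in polynomial time into an equivalent formula of depth $O(\log s)$~\cite{Spi71}.

\paragraph{Alignment gadgets}
The \emph{type} of a string is the pair consisting of its length and its number of ones. Let $x_1,\dots,x_p$ and $y_1,\dots,y_m$ be strings, with $p\ge m\ge1$. An \emph{alignment} is a set $A=\{(j_1,i_1),\dots,(j_h,i_h)\}$, possibly empty, with $1\le j_1<\dots<j_h\le p$ and $1\le i_1<\dots<i_h\le m$. Its cost is
$$\mathrm{cost}(A)=\sum_{(j,i)\in A}D(x_j,y_i)+(m-|A|)\cdot\max_{j,i}D(x_j,y_i).$$
The next two facts are proved in~\cite{BK15}, for both choices of $D$.

\begin{fact}[coordinate values]\label{coord}
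There are strings $\mathbf 0_1,\mathbf 1_1$ of a common type, strings $\mathbf 0_2,\mathbf 1_2$ of a common type, and integers $\rho_*$ and $g\ge1$ such that
$$D(\mathbf 0_1,\mathbf 0_2)=D(\mathbf 0_1,\mathbf 1_2)=D(\mathbf 1_1,\mathbf 0_2)=\rho_*,\qquad D(\mathbf 1_1,\mathbf 1_2)=\rho_*+g.$$
\end{fact}

\begin{fact}[alignment gadget]\label{align}
Fix $p\ge m\ge1$ and types $t_1,t_2$ with lengths $\ell_1,\ell_2$. There are maps $\GA^{p,m}_1$, $\GA^{p,m}_2$ and an integer $C$, depending only on $p,m,t_1,t_2$, with the following property. For all $x_1,\dots,x_p$ of type $t_1$ and $y_1,\dots,y_m$ of type $t_2$, the strings $x=\GA^{p,m}_1(x_1,\dots,x_p)$ and $y=\GA^{p,m}_2(y_1,\dots,y_m)$ satisfy
$$\min_A\mathrm{cost}(A)\ \le\ D(x,y)-C\ \le\ \min_{0\le\Delta\le p-m}\ \sum_{i=1}^m D(x_{i+\Delta},y_i).$$
The types of $x$ and $y$ depend only on $p,m,t_1,t_2$. Their lengths, and the time to compute $x$, $y$ and $C$, are $O((p+m)(\ell_1+\ell_2))$.
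\end{fact}

The types $t_1,t_2$ will always be clear from the context. For $m=1$ the empty alignment costs at least as much as any other, so the two bounds coincide:
\begin{equation}\label{min}
D\bigl(\GA_1^{p,1}(x_1,\dots,x_p),\ \GA_2^{p,1}(y_1)\bigr)=C+\min_j D(x_j,y_1).
\end{equation}
In all other uses of Fact~\ref{align}, the distances $D(x_j,y_i)$ take at most two values.

\begin{lemma}\label{two}
In the setting of Fact~\ref{align}, suppose that $D(x_j,y_i)=\rho+g\cdot w(j,i)$ with $w(j,i)\in\{0,1\}$ for all $j,i$. Define $V$ by $D(x,y)=C+m\rho+gV$. Then:
\begin{enumerate}
\item[(a)] $0\le V\le\sum_{i=1}^m w(i+\Delta,i)$ for every $0\le\Delta\le p-m$.
\item[(b)] If $p=m=2$ and $w(1,1)+w(2,2)\ge1$, then $V\ge1$.
\item[(c)] If $w$ is identically $1$, then $V=m$.
\end{enumerate}
\end{lemma}
\begin{proof}
The cost of an alignment is a sum of $m$ terms, each at least $\rho$. Together with the upper bound in Fact~\ref{align}, this gives (a).

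In (b) we have $\max_{j,i}D(x_j,y_i)=\rho+g$, so an alignment with fewer than two pairs costs at least $2\rho+g$. The only alignment with two pairs is $\{(1,1),(2,2)\}$, which also costs at least $2\rho+g$.

In (c) every alignment costs exactly $m(\rho+g)$, and the upper bound in Fact~\ref{align} has the same value.
\end{proof}

\section{Reductions}

\subsection{Formula gadgets}\label{gadgets}

The gadgets for the first string encode formulas, and those for the second string encode their inputs.

\begin{definition}
A \emph{program} of depth $d$ is a complete binary tree of depth $d$ whose internal nodes are labeled $\wedge$ or $\vee$ and whose leaves are labeled \textsc{true}, \textsc{false} or \textsc{read}. On input $z\in\{0,1\}^{2^d}$, the $h$th leaf has value $1$, $0$ or $z_h$, according to its label. We write $\Phi(z)$ for the value at the root of the program $\Phi$.
\end{definition}

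We write $\top$ and $\bot$ for the programs whose internal nodes are all $\wedge$ and whose leaves are all \textsc{true} and all \textsc{false}, respectively. We define strings $\FG_1(\Phi)$ and $\FG_2(z)$ by induction on $d$.

For $d=0$, set
\begin{align*}
\FG_1(\textsc{true})&=\GA_1^{2,2}(\mathbf 0_1,\mathbf 0_1), & \FG_2(1)&=\GA_2^{2,2}(\mathbf 0_2,\mathbf 1_2),\\
\FG_1(\textsc{false})&=\GA_1^{2,2}(\mathbf 0_1,\mathbf 1_1), & \FG_2(0)&=\GA_2^{2,2}(\mathbf 1_2,\mathbf 1_2),\\
\FG_1(\textsc{read})&=\GA_1^{2,2}(\mathbf 1_1,\mathbf 0_1).
\end{align*}

For $d\ge1$, let $z',z''$ be the two halves of $z$. For programs $\Psi',\Psi''$ of depth $d-1$, put
$$\langle\Psi',\Psi''\rangle=\GA_1^{2,2}\bigl(\FG_1(\Psi'),\FG_1(\Psi'')\bigr),\qquad
[z]=\GA_2^{2,2}\bigl(\FG_2(z'),\FG_2(z'')\bigr).$$
Let $\Phi',\Phi''$ be the two subtrees of the root of $\Phi$. We set $\FG_2(z)=\GA_2^{3,1}([z])$ and
$$\FG_1(\Phi)=\begin{cases}
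\GA_1^{3,1}\bigl(\langle\Phi',\Phi''\rangle,\ \langle\Phi',\Phi''\rangle,\ \langle\top,\bot\rangle\bigr)&\text{if the root is }\wedge,\\[2pt]
\GA_1^{3,1}\bigl(\langle\Phi',\top\rangle,\ \langle\top,\Phi''\rangle,\ \langle\top,\bot\rangle\bigr)&\text{if the root is }\vee.
\end{cases}$$

\paragraph{Intuition behind the construction}
The string $\langle\Psi',\Psi''\rangle$ is close to $[z]$ exactly when both programs accept their halves of $z$. The outer gadget selects the closest of three such strings. The first two express the gate. The third plays the role of the fallback option in~\cite{BI15}: it ensures that all rejected inputs are at the same distance.

\begin{theorem}\label{formula}
For every $d\ge0$ there is an integer $\rho_d$ such that, for all programs $\Phi$ of depth $d$ and all $z\in\{0,1\}^{2^d}$,
$$D\bigl(\FG_1(\Phi),\FG_2(z)\bigr)=\rho_d+g\cdot(1-\Phi(z)).$$
The types of $\FG_1(\Phi)$ and $\FG_2(z)$ depend only on $d$. Their lengths, and the time to compute them and $\rho_d$, are $2^{O(d+1)}$.
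\end{theorem}
\begin{proof}
We use induction on $d$. The arguments of each application of $\GA$ have a common type, so the construction is well defined and the resulting types depend only on $d$. Each level multiplies the total length of the two gadgets, and the construction time, by at most a constant. It remains to compute the distance.

Let $d=0$. By Fact~\ref{coord}, Lemma~\ref{two} applies with $\rho=\rho_*$. The sum $w(1,1)+w(2,2)$ equals $0$ for \textsc{true}, $1$ for \textsc{false}, and $1-z$ for \textsc{read}. In each case it equals $1-\Phi(z)$. Parts (a) and (b) of the lemma give $V=1-\Phi(z)$, as required.

Let $d\ge1$. The induction hypothesis holds for every program of depth $d-1$ on every input. It therefore covers all four distances between $\FG_1(\Psi'),\FG_1(\Psi'')$ and $\FG_2(z'),\FG_2(z'')$, and Lemma~\ref{two} applies with $\rho=\rho_{d-1}$. We obtain
$$D(\langle\Psi',\Psi''\rangle,[z])=\rho'+g\cdot V(\Psi',\Psi''),$$
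where $\rho'$ depends only on $d$, and
\begin{itemize}
\item $V(\Psi',\Psi'')=0$ if $\Psi'(z')=\Psi''(z'')=1$, by (a);
\item $V(\Psi',\Psi'')\ge1$ otherwise, by (b);
\item $V(\top,\bot)=1$, by (a) and (b).
\end{itemize}
By~\eqref{min}, the distance $D(\FG_1(\Phi),\FG_2(z))$ equals a number $\rho_d$ depending only on $d$, plus $g$ times the least of the three values of $V$ occurring in $\FG_1(\Phi)$. For either gate, one of the first two values is $0$ if and only if $\Phi(z)=1$. Otherwise the least value is $V(\top,\bot)=1$.
\end{proof}

\subsection{Reducing satisfiability to finding a diagonal}

Let $F$ be a formula of size $s$ on $N$ variables. Choose an integer $0\le r\le N$ and a power of two $Q\ge\max(2^r,2^{N-r})$. We identify an assignment with a pair of integers $(a,b)$, where $0\le a<2^r$ gives the first $r$ variables and $0\le b<2^{N-r}$ gives the others. For $1\le j\le2Q$ and $1\le i\le Q$, define
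\begin{equation}\label{G}
G(j,i)=F\bigl(i\bmod 2^r,\ (j-i)\bmod 2^{N-r}\bigr).
\end{equation}
Along a diagonal $j=i+\Delta$, the second argument of $F$ stays fixed while the first cycles through all its values.

\begin{lemma}\label{diag}
If $F$ is unsatisfiable, then $G$ is identically $0$. If $F$ is satisfiable, then there is an offset $0\le\Delta\le Q$ such that $G(i+\Delta,i)=1$ for at least $Q/2^r$ indices $i\in\{1,\dots,Q\}$.
\end{lemma}
\begin{proof}
The first claim is immediate from~\eqref{G}. For the second, let $F(a,b)=1$ and take $\Delta=b<2^{N-r}\le Q$. Since $2^r$ divides $Q$, exactly $Q/2^r$ indices $i$ satisfy $i\bmod2^r=a$. For each of them, $G(i+\Delta,i)=F(a,b)=1$.
\end{proof}

The offset depends on both positions, so neither gadget can store it. The next lemma shows that a shallow program can compute it.

\begin{lemma}\label{programs}
There are a depth $d=O(\log s)$, independent of $r$ and $Q$, programs $\Phi_1,\dots,\Phi_{2Q}$ of depth $d$, and inputs $z^1,\dots,z^Q\in\{0,1\}^{2^d}$ such that $\Phi_j(z^i)=G(j,i)$ for all $j,i$. Each $\Phi_j$ and each $z^i$ can be computed in time $s^{O(1)}$.
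\end{lemma}
\begin{proof}
Write $j_h$ and $i_h$ for the bits of $j$ and $i$, with $h=0$ the least significant. Bit $h$ of $(j-i)\bmod2^{N-r}$ is $j_h\oplus i_h\oplus\beta_h$, where the borrow is
$$\beta_h=\bigvee_{u<h}\Bigl(\neg j_u\wedge i_u\wedge\bigwedge_{u<v<h}(\neg j_v\vee i_v)\Bigr).$$
Using balanced trees for the large gates, this is a formula of depth $O(\log N)$.

Balance $F$ to depth $O(\log s)$. Substitute $i_0,\dots,i_{r-1}$ for its first $r$ variables, and the formulas above for the others. Push all negations to the leaves. Complete the tree by repeatedly replacing a leaf $\lambda$ that is too shallow by $\lambda\wedge\lambda$. The result is a complete binary tree computing $G$, whose depth $d=O(\log s+\log N)=O(\log s)$ can be taken to depend on $s$ alone. Each leaf is a constant, a literal of $j$, or a literal of $i$.

To obtain $\Phi_j$, replace the constants and the literals of $j$ by their values, and label the literals of $i$ by \textsc{read}. Let the $h$th bit of $z^i$ be the value of the $h$th leaf if that leaf is a literal of $i$, and $0$ otherwise. Then $\Phi_j(z^i)=G(j,i)$.
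\end{proof}

\subsection{Reducing the diagonal problem to approximate edit distance}

With the programs and inputs of Lemma~\ref{programs}, define
$$P_1=\GA_1^{2Q,Q}\bigl(\FG_1(\Phi_1),\dots,\FG_1(\Phi_{2Q})\bigr),\qquad
P_2=\GA_2^{2Q,Q}\bigl(\FG_2(z^1),\dots,\FG_2(z^Q)\bigr).$$
Let $C$ be the integer given by Fact~\ref{align} for this application, and set $Y=C+Q(\rho_d+g)$.

\begin{theorem}\label{gap}
There is an absolute constant $c$ such that, with $K=s^c$, the strings $P_1,P_2$ have length at most $KQ$ and can be computed, together with $Y$, in time $O(KQ)$. If $F$ is unsatisfiable, then $D(P_1,P_2)=Y$. If $F$ is satisfiable, then $D(P_1,P_2)\le Y-Q/2^r$.
\end{theorem}
\begin{proof}
By Theorem~\ref{formula} and Lemma~\ref{programs}, each of the $3Q$ formula gadgets has length $s^{O(1)}$ and is computed in time $s^{O(1)}$. Fact~\ref{align} then gives the bounds on length and time. The claims about the distance are Lemmas~\ref{sat} and~\ref{unsat} below.
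\end{proof}

By Theorem~\ref{formula} and Lemma~\ref{programs},
$$D\bigl(\FG_1(\Phi_j),\FG_2(z^i)\bigr)=\rho_d+g\cdot(1-G(j,i))\qquad\text{for all }j,i.$$
Hence Lemma~\ref{two} applies to $P_1$ and $P_2$ with $p=2Q$, $m=Q$ and $w=1-G$. In its notation, $D(P_1,P_2)=Y-g(Q-V)$.

\begin{lemma}\label{sat}
If $F$ is satisfiable, then $D(P_1,P_2)\le Y-Q/2^r$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{two}(a) with the offset $\Delta$ from Lemma~\ref{diag}. It gives $V\le Q-Q/2^r$, and $g\ge1$.
\end{proof}

\begin{lemma}\label{unsat}
If $F$ is unsatisfiable, then $D(P_1,P_2)=Y$.
\end{lemma}
\begin{proof}
By Lemma~\ref{diag}, $w$ is identically $1$. Lemma~\ref{two}(c) gives $V=Q$.
\end{proof}

For $D=\EDIT$, the two cases of Theorem~\ref{gap} are at least $Q/2^r$ apart. For $D=\INDEL$, the corresponding values of $\LCS(P_1,P_2)$ are at least $Q/2^{r+1}$ apart. Thus, for either problem,
\begin{equation}\label{enough}
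\text{an estimate with additive error at most }Q/2^{r+3}\text{ decides whether $F$ is satisfiable.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
Set
$$r=\Bigl\lfloor\frac{\alpha N}{1+\alpha}\Bigr\rfloor,\qquad
q=\Bigl\lceil\frac{N}{1+\alpha}\Bigr\rceil+\Bigl\lceil\frac{\log K+3}{\alpha}\Bigr\rceil,\qquad Q=2^q.$$
We have $q\ge\lceil N/(1+\alpha)\rceil=N-r\ge r$, so this choice of $Q$ is allowed. Also $\alpha q\ge r+\log K+3$, that is, $Q^\alpha\ge K2^{r+3}$.

Run the approximation algorithm on $P_1$ and $P_2$. Since $n\le KQ$, with probability at least $2/3$ its additive error is at most
$$n^{1-\alpha}\le KQ^{1-\alpha}\le Q/2^{r+3}.$$
By~\eqref{enough}, this decides satisfiability.

Because $\delta\le\alpha$, the time to construct the strings and run the algorithm is $O((KQ)^{1+\alpha-\delta})$. Finally, $Q\le4(8K)^{1/\alpha}2^{N/(1+\alpha)}$, so this time is
$$s^{O(1)}\,2^{N(1+\alpha-\delta)/(1+\alpha)}\le s^{O(1)}\,2^{(1-\delta/2)N}.\qedhere$$
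\end{proof}

The first consequence concerns approximation schemes that receive $\epsilon$ as part of the input.

\begin{corollary}
Assume Formula-SETH. For all constants $a<1$ and $b>0$, no algorithm approximates $\EDIT$ or $\LCS$ within a factor $1+\epsilon$ in time $n^{1+o(1)}+O(n^a/\epsilon^b)$, where the $o(1)$ term is independent of $\epsilon$.
\end{corollary}
\begin{proof}
Take $\alpha=\min(1,(1-a)/b)$ and $\epsilon=n^{-\alpha}$. The running time becomes $n^{1+o(1)}$, so Theorem~\ref{main} applies with $\delta=\alpha/2$.
\end{proof}

The second concerns strings at distance at most $k$, for which the exact distance can be computed in time $O(n+k^2)$~\cite{LV88}. It shows that a $(1+\epsilon)$-approximation still needs time about $k/\epsilon$.

\begin{corollary}
Assume Formula-SETH. Let $\kappa,\alpha\in(0,1]$ satisfy $\kappa(1+\alpha)>1$, and put $k=n^\kappa$ and $\epsilon=k^{-\alpha}$. For every $\delta>0$, no algorithm running in time $O((k/\epsilon)^{1-\delta})$ approximates $\EDIT$ within a factor $1+\epsilon$ on all pairs of strings at distance at most $k$.
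\end{corollary}
\begin{proof}
Given an arbitrary instance of length $m$, append the same run of zeros to both strings, so that the length becomes $n=\lceil m^{1/\kappa}\rceil$. A common suffix does not change the edit distance, which is therefore at most $m\le k$. Moreover, $\epsilon\le m^{-\alpha}$. The assumed algorithm would approximate the original instance within a factor $1+m^{-\alpha}$ in time $O(m^{1/\kappa}+m^{(1+\alpha)(1-\delta)})$. Both exponents are smaller than $1+\alpha$, so Theorem~\ref{main} applies.
\end{proof}

\end{document}
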